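\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Asymptotic stability for fBBM]{Asymptotic stability of solitary waves for the fractional BBM equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solitary waves of the fractional Benjamin--Bona--Mahony equation are asymptotically stable in the energy space, for every dispersion exponent $\frac13<\alpha<1$ and every orbitally stable speed outside a bounded discrete set. Both positive and negative waves are covered. No global regularity is assumed: the theorem holds for all weak solutions that conserve the Hamiltonian and satisfy a local momentum inequality, and such solutions exist for all finite energy data. The main spectral step shows that embedded eigenvalues of the linearized operator occur only at isolated speeds. We also prove nonlinear instability at and below the critical speed.
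\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of solutions near a solitary wave for the fractional Benjamin--Bona--Mahony equation (fBBM equation)
\begin{equation}\label{fbbm}
u_t+u_x+\partial_x(u^2)+D^\alpha u_t=0,\qquad \tfrac13<\alpha<1,
\end{equation}
where $u$ is real valued, $x\in\R$, and $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. We write
$$
\cA=1+D^\alpha,\qquad \cS=\cA^{1/2},\qquad X=H^{\alpha/2}(\R),\qquad \|u\|_X=\|\cS u\|_{L^2}.
$$
Smooth solutions conserve the momentum and the Hamiltonian,
$$
F(u)=\frac12\int|\cS u|^2dx,\qquad H(u)=\int\Big(\frac{u^2}2+\frac{u^3}3\Big)dx .
$$
Let $Q$ be the ground state of $D^\alpha Q+Q=Q^2$ (Frank and Lenzmann \cite{FL}). For $c>1$ and for $c<0$, equation \eqref{fbbm} has the solitary wave $\Phi_c(x-ct)$, where
\begin{equation}\label{Phi}
\Phi_c(x)=(c-1)\,Q(\nu^{1/\alpha}x),\qquad \nu=1-\frac1c .
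\end{equation}
There are no such waves of finite energy when $\alpha\le\frac13$. Put
$$
c_*=\frac{2+\sqrt{2(3\alpha-1)}}{6\alpha}\ \text{ if }\alpha<\tfrac12,\qquad c_*=1\ \text{ if }\alpha\ge\tfrac12,\qquad
\mathcal I=(-\infty,0)\cup(c_*,\infty).
$$

Angulo \cite{An}, completing work of Linares, Pilod and Saut \cite{LPS2}, proved that $\Phi_c$ is orbitally stable for $c>c_*$ and linearly unstable for $1<c<c_*$. See also Kapitula and Stefanov \cite{KSt} for the spectral problem, Oruc, Natali, Borluk and Muslu \cite{ONBM} for negative waves, and Klein and Saut \cite{KS} for simulations. The stability theorem in \cite{An} is conditional. The Cauchy problem is known to be well posed only locally in time and above the energy space \cite{LPS1,HM}, and the theorem holds as long as the smooth solution exists. Moreover, orbital stability does not say what the solution becomes. The expected answer, formulated for long wave models by Bona and Soyeur \cite{BS}, is that it converges to a nearby solitary wave and leaves the rest of the perturbation behind.

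For the BBM equation ($\alpha=2$) this was proved by Miller and Weinstein \cite{MW} in weighted spaces, and by Mizumachi \cite{Mi} and El Dika \cite{ED} in the energy space, for all speeds outside a discrete set. Martel \cite{Ma} removed that set, and Cuccagna, Del Santo and Maeda \cite{CDM} recently treated all power nonlinearities. The spectral part of these works uses ordinary differential equations and the explicit profile. For nonlocal equations, Kenig and Martel \cite{KM} used the explicit soliton of the Benjamin--Ono equation, and Kenig, Martel and Robbiano \cite{KMR} obtained a Liouville property by perturbation from $\alpha=2$. We are not aware of any asymptotic stability result for \eqref{fbbm}. Here the profile is not explicit, it decays only algebraically, and there is no known flow on $X$.

We first specify the class of solutions. For $\phi\in C_c^\infty(\R)$, the derivative of $\frac12\int\phi|\cS u|^2$ along a smooth solution is
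$$
J_\phi(u)=-\int\phi\,\cS u\;\partial_x\cS^{-1}(u+u^2)\,dx .
$$
This functional extends continuously to $X$ (Lemma \ref{flux}).

\begin{defi}\label{adm}
An {\bf admissible solution} with data $u_0\in X$ is a weakly continuous map $u:[0,\infty)\to X$ that solves \eqref{fbbm} in distributions, with $u(0)=u_0$, $H(u(t))=H(u_0)$, and
\begin{equation}\label{local}
\frac12\int\phi|\cS u(t)|^2\le\frac12\int\phi|\cS u_0|^2+\int_0^tJ_\phi(u(s))\,ds
\end{equation}
for all $t\ge0$ and all nonnegative $\phi\in C_c^\infty(\R)$.
\end{defi}

\begin{prop}\label{exist}
Every $u_0\in X$ has an admissible solution. If \eqref{fbbm} has a solution in $C([0,T];H^2)$ with data $u_0$, then every admissible solution coincides with it on $[0,T]$.
\end{prop}

In the moving frame, the linearization of \eqref{fbbm} is $\eta_t=\cA^{-1}\partial_x\cL_c\eta$, with $\cL_c=c\cA-1-2\Phi_c$. Its essential spectrum is the imaginary axis. Let $\mathcal E$ be the set of $c\in\mathcal I$ for which $\cA^{-1}\partial_x\cL_c$ has a nonzero imaginary eigenvalue with an eigenfunction in $X$. Our main results are the next two theorems.

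\begin{teo}\label{spec}$[${\bf Embedded eigenvalues}$]$
For every $\alpha\in(\frac13,1)$, the set $\mathcal E$ is bounded and has no accumulation point in $\mathcal I$.
\end{teo}

\begin{teo}\label{main}$[${\bf Asymptotic stability for the fBBM equation}$]$
Let $\alpha\in(\frac13,1)$ and $c\in\mathcal I$. If $c>0$, fix $v\in(1,c)$ and set $\Omega_t=(vt,\infty)$. If $c<0$, fix $v\in(c,0)$ and set $\Omega_t=(-\infty,vt)$. There are $\epsilon_0,C>0$ with the following property. For every admissible solution with $\epsilon=\|u_0-\Phi_c\|_X\le\epsilon_0$ there is a $C^1$ function $\gamma$ such that:
\begin{enumerate}
\item[(i)] $\|u(t)-\Phi_c(\cdot-\gamma(t))\|_X\le C\epsilon$ for all $t\ge0$;
\item[(ii)] if $c\notin\mathcal E$, there is $c_+$ with $|c_+-c|\le C\epsilon$ such that
$$
\lim_{t\to\infty}\|u(t)-\Phi_{c_+}(\cdot-\gamma(t))\|_{H^{\alpha/2}(\Omega_t)}=0,\qquad \lim_{t\to\infty}\dot\gamma(t)=c_+ .
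$$
\end{enumerate}
\end{teo}

Thus (ii) holds for all large $|c|$, and for all but finitely many speeds in each compact subset of $\mathcal I$. The range $\mathcal I$ is sharp, including at the endpoint $c_*$, which is not treated in \cite{An}.

\begin{teo}\label{inst}$[${\bf Nonlinear instability}$]$
Let $\alpha\in(\frac13,\frac12)$ and $1<c\le c_*$. There are $\epsilon_1>0$ and smooth data, arbitrarily close to $\Phi_c$ in $X$, for which every admissible solution satisfies
$$
\sup_{t\ge0}\,\inf_{z\in\R}\|u(t)-\Phi_c(\cdot-z)\|_X\ge\epsilon_1.
$$
\end{teo}

\begin{obs}
We expect that $\mathcal E$ is empty, but we do not prove it. Nor do we prove that admissible solutions are unique or stay smooth. Theorem \ref{main} applies to all of them, and in particular to every global solution in $C([0,\infty);H^2)$ that starts near $\Phi_c$.
\end{obs}

Discreteness of an exceptional set is usually proved with the Evans function, by analytic continuation to an integrable limit (Pego and Weinstein \cite{PW}, and \cite{MW}). No such limit is available for fixed $\alpha<1$. We argue instead that a non-isolated embedded eigenvalue $i\sigma$ would lie on an analytic curve $\sigma(\nu)$. A virial identity and the positivity of the constrained energy force $\sigma'(\nu)>0$. The same virial identity gives $\sigma(1+\nu)\le C$. So the curve can neither stop nor continue indefinitely. The analyticity comes from the complex dilations of Aguilar and Combes \cite{AC} and a Puiseux series argument of the kind used by Rellich and by Howland \cite{Ho}.

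The nonlinear part follows the rigidity scheme of Martel and Merle \cite{MM}, with algebraic weights as in \cite{KM}. To carry it out without a flow, we keep track of the defect in \eqref{local} as a measure. For $\alpha>\frac13$ the flux $J_\phi$ is weakly continuous, so solutions with a defect measure are closed under weak limits. We prove the rigidity theorem in that class. Theorem \ref{inst} adapts ideas of Bona, Souganidis and Strauss \cite{BSS} and, at $c_*$, of Comech, Cuccagna and Pelinovsky \cite{CCP}; see Jia and Wu \cite{JW} for the generalized BBM equation.

Section 2 contains the linear theory and the proof of Theorem \ref{spec}. In Section 3 we construct admissible solutions and prove orbital stability. Section 4 completes the proof of Theorem \ref{main}, and Section 5 proves Theorem \ref{inst}.

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|$ for the $L^2$ norm, $|\cdot|_p$ for the $L^p$ norm, $\la f,g\ra=\int f\bar g$, $\la x\ra=(1+x^2)^{1/2}$ and $P=-i\partial_x$. The Fourier transform is unitary. Function spaces are complex in Section 2. Since $\alpha>\frac13$, the embedding $X\subset L^2\cap L^3$ is locally compact.

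\section{Embedded eigenvalues for the linearized fBBM equation}

\subsection{The ground state}

We use the following results of \cite{FL}. The ground state $Q$ is even and positive. It belongs to $H^{1+\alpha}$, hence to $H^\infty$ by its equation, and
\begin{equation}\label{decay}
Q(x)+|xQ'(x)|\le C\la x\ra^{-1-\alpha}.
\end{equation}
The operator $L=D^\alpha+1-2Q$ has Morse index one, and its kernel is spanned by $Q'$. We have $LQ=-Q^2$ and $L(\alpha Q+xQ')=-\alpha Q$. Pairing the last identity with $Q$ gives $\int Q^3=\frac{3\alpha}{3\alpha-1}\|Q\|^2$.

For $\nu>0$ let $\cA_\nu=1+\nu D^\alpha$, with symbol $a_\nu(\xi)$, and let $\Lambda_\nu=Q+\frac{1-\nu}\alpha xQ'\in H^\infty$. Since $\cA_\nu Q=(1-\nu)Q+\nu Q^2$, we obtain
\begin{equation}\label{q}
\begin{gathered}
L\Lambda_\nu=-\cA_\nu Q,\qquad \la\cA_\nu Q,\Lambda_\nu\ra=q(\nu)\|Q\|^2,\\
q(\nu)=1+\frac{\nu^2}{3\alpha-1}-\frac{(1-\nu)^2}{2\alpha}.
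\end{gathered}
\end{equation}
Because $\alpha<1$, we have $q'>0$ on $[0,\infty)$. For $\nu>0$, therefore, $q(\nu)>0$ exactly when $\nu>\nu_*:=1-1/c_*$.

\begin{lema}\label{coer}
Let $\psi\in X\setminus\{0\}$ be real and even, with $\la L\psi,\psi\ra\le0$. Let $Y$ be a closed subspace of $\{g\in X:\la g,L\psi\ra=0\}$ with $Y\cap\operatorname{span}\{\psi,Q'\}=\{0\}$. Then $\la Lg,g\ra\ge C^{-1}\|g\|_X^2$ on $Y$. In particular, for $\nu>\nu_*$,
\begin{equation}\label{coer2}
\la Lg,g\ra\ge C^{-1}\|g\|_X^2-C|\la g,\cA_\nu Q\ra|^2\quad\text{if }\la g,\cA_\nu Q'\ra=0 .
\end{equation}
\end{lema}

\begin{proof}
If $0\neq g\in Y$ and $\la Lg,g\ra\le0$, then $L\le0$ on the three-dimensional space spanned by $g,\psi,Q'$. This is impossible, as $L$ has only two nonpositive eigenvalues. Positivity implies coercivity, since the form is a compact perturbation of $\|g\|_X^2$. For \eqref{coer2}, take $\psi=\Lambda_\nu$ and subtract a multiple of $Q$ from $g$.
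\end{proof}

The dilation in \eqref{Phi} turns $\cL_c$ into $(c-1)L$ and $\cA$ into $\cA_\nu$. So it turns $\cA^{-1}\partial_x\cL_c$ into a nonzero real multiple of $i\cG_\nu$, where
$$
\cG_\nu=P\cA_\nu^{-1}L=\Omega_\nu(P)-2P\cA_\nu^{-1}Q,\qquad \Omega_\nu(\xi)=\frac{\xi(1+|\xi|^\alpha)}{a_\nu(\xi)} .
$$
We regard $\cG_\nu$ as an operator from $X_1=H^{1+\alpha/2}$ to $X$. Its second term is compact. Moreover,
\begin{equation}\label{speed}
\Omega_\nu'=\frac1\nu+\Big(1-\frac1\nu\Big)b_\nu,\qquad
b_\nu=\Big(\frac{\xi}{a_\nu}\Big)'=\frac{1+(1-\alpha)\nu|\xi|^\alpha}{a_\nu^2}\in(0,1],
\end{equation}
so $\Omega_\nu'$ lies between $1$ and $1/\nu$.

Complex conjugation exchanges the real eigenvalues $\sigma$ and $-\sigma$. We therefore consider
$$
Z=\{(\sigma,\nu):\ \sigma>0,\ \nu>\nu_*,\ \cG_\nu g=\sigma g\text{ for some }g\in X\setminus\{0\}\},
$$
and we denote by $\mathcal N$ its projection on the $\nu$ axis. An eigenfunction $g$ belongs to $H^\infty$, because each use of the equation gains $\alpha$ derivatives. Thus $g=Pw$, where $w=\sigma^{-1}\cA_\nu^{-1}Lg\in H^\infty$ solves
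\begin{equation}\label{mode}
LPw=\sigma\cA_\nu w .
\end{equation}
We call such a $w$ a \emph{mode}. In Fourier variables, \eqref{mode} reads
\begin{equation}\label{modeF}
k\widehat w=\widehat h,\qquad h=2Qg,\qquad k=\xi(1+|\xi|^\alpha)-\sigma a_\nu=a_\nu(\Omega_\nu-\sigma).
\end{equation}
Pairing \eqref{mode} first with $Q'$ and then with $\Lambda_\nu$ gives
\begin{equation}\label{orth}
\la g,\cA_\nu Q\ra=0,\qquad \la w,\cA_\nu\Lambda_\nu\ra=0 .
\end{equation}

\subsection{A virial identity}

\begin{lema}\label{virial}
Let $(\sigma,\nu)\in Z$ and let $w$ be a mode. Then
\begin{equation}\label{signs}
\int\xi\,a_\nu|\widehat w|^2d\xi>0,\qquad \int\xi|\xi|^\alpha|\widehat w|^2d\xi<0 .
\end{equation}
Moreover $\sigma(1+\nu)\le C$, where $C$ depends only on $\alpha$.
\end{lema}

\begin{proof}
The first integral equals $\sigma^{-1}\la Lg,g\ra$. The function $g$ is not a multiple of $Q'$, since $\cG_\nu Q'=0$. So this quantity is positive by \eqref{orth} and \eqref{coer2}, applied after subtracting a multiple of $Q'$.

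Since $Q$ is real, $\la h,e^{i\tau x}g\ra=\la g,e^{i\tau x}h\ra$ for $\tau\in\R$. By \eqref{modeF}, this says that
$$
\int\big[(\xi-\tau)k(\xi)-\xi k(\xi-\tau)\big]\,\widehat w(\xi)\,\overline{\widehat w(\xi-\tau)}\,d\xi=0 .
$$
We have $|\xi|\,\big||\xi|^\alpha-|\xi-\tau|^\alpha\big|\le|\tau||\xi|^\alpha$, so the bracket is at most $C|\tau|\la\xi\ra^{1+\alpha}$ in modulus for $|\tau|\le1$. Divide by $\tau$ and let $\tau\to0$. We get $\int(\xi k'-k)|\widehat w|^2=0$, that is,
\begin{equation}\label{vir}
\alpha\int\xi|\xi|^\alpha|\widehat w|^2d\xi=-\sigma\int\big(1+(1-\alpha)\nu|\xi|^\alpha\big)|\widehat w|^2d\xi .
\end{equation}
This proves the second inequality in \eqref{signs}.

Let $N^2=\int|\xi|^{1+\alpha}|\widehat w|^2$ and $\rho=\sigma(1+\nu)$. By \eqref{vir}, negative frequencies carry at least half of $N^2$. Also
$$
\|h\|_{H^{(\alpha-1)/2}}\le C\|g\|_{H^{(\alpha-1)/2}}\le CN.
$$
Therefore
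$$
N^2\le2\int_{\xi<0}\frac{|\xi|^{1+\alpha}|\widehat h|^2}{k^2}\,d\xi\le CN^2\sup_{\xi<0}\frac{|\xi|^{1+\alpha}\la\xi\ra^{1-\alpha}}{k(\xi)^2}.
$$
For $\xi<0$ we have $|k|\ge|\xi|^{1+\alpha}+\rho\min(1,|\xi|^\alpha)$. The supremum is thus at most $C(\rho^{-2}+\rho^{-2\alpha/(1+\alpha)})$, and $\rho$ is bounded.
\end{proof}

\begin{lema}\label{comp}
Let $(\sigma_n,\nu_n)\in Z$ with $\nu_n\to\nu\in(\nu_*,\infty)$, and let $w_n$ be modes with $\|w_n\|_{H^{1+\alpha}}=1$. Along a subsequence, $\sigma_n\to\sigma$ with $(\sigma,\nu)\in Z$, and $w_n$ converges weakly in $H^{1+\alpha}$ to a mode for $(\sigma,\nu)$.
\end{lema}

\begin{proof}
By Lemma \ref{virial} we may assume that $\sigma_n\to\sigma\ge0$ and $w_n\rightharpoonup w$. By \eqref{speed}, $k_n$ has a single zero $\xi_n$, these zeros are bounded, and $|k_n(\xi)|$ is uniformly comparable to $\la\xi\ra^\alpha|\xi-\xi_n|$. By \eqref{decay}, $\widehat h_n\in H^1$. Since $\widehat w_n\in L^2$, we must have $\widehat h_n(\xi_n)=0$. Hardy's inequality now gives
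$$
1=\|w_n\|_{H^{1+\alpha}}\le C\|\widehat h_n\|_{H^1}\le C\|\la x\ra QPw_n\| .
$$
The operator $\la x\ra QP$ is compact from $H^{1+\alpha}$ to $L^2$. Hence $w\ne0$, and $w$ solves \eqref{mode}. If $\sigma=0$, then $w$ is a multiple of $Q$. The second relation in \eqref{orth} then gives $q(\nu)=0$ in the limit, a contradiction.
\end{proof}

\subsection{Analytic continuation of embedded eigenvalues}

\begin{lema}\label{res}
Let $\nu>\nu_*$. For $\sigma\notin\R$ the operator $\cG_\nu-\sigma:X_1\to X$ is invertible. For $|\sigma|$ in a compact subset of $(0,\infty)$,
$$
\|(\cG_\nu-\sigma)^{-1}\|_{X\to X}\le C|\im\sigma|^{-1}.
$$
\end{lema}

\begin{proof}
The operator is Fredholm of index zero, so it suffices to prove the estimate. Let $\varphi=(\cG_\nu-\sigma)g$, and write $g=g_1+bQ'$ with $\la g_1,\cA_\nu Q'\ra=0$. Then
$$
(\cG_\nu-\sigma)g_1=\varphi+b\sigma Q'.
$$
Pairing with $\cA_\nu Q$ gives $|\la g_1,\cA_\nu Q\ra|\le C\|\varphi\|_X$. Next we pair with $Lg_1$. Since $\la\cG_\nu g_1,Lg_1\ra$ is real, we get
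$$
|\im\sigma|\,|\la Lg_1,g_1\ra|\le C\|\varphi\|_X\|g_1\|_X.
$$
By \eqref{coer2}, $\|g_1\|_X\le C|\im\sigma|^{-1}\|\varphi\|_X$. Finally, pairing with $Q'$ gives $|b|\le C(\|g_1\|_X+\|\varphi\|_X)$.
\end{proof}

The next lemma provides a substitute for the Evans function.

\begin{lema}\label{det}
Let $(\sigma_0,\nu_0)\in Z$. There is a holomorphic function $\Delta$ near $(\sigma_0,\nu_0)$ in $\mathbb C^2$ such that, for real $\nu$:
\begin{enumerate}
\item[(a)] $\Delta(\sigma,\nu)\ne0$ if $\im\sigma<0$;
\item[(b)] for real $\sigma$, $\Delta(\sigma,\nu)=0$ if and only if $(\sigma,\nu)\in Z$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $T_\theta g(x)=g(e^{-\theta}x)$. For real $\theta$, the function $Q_\theta=T_\theta Q$ solves
$$
Q_\theta=(1+e^{\alpha\theta}D^\alpha)^{-1}Q_\theta^2 .
$$
The linearization of this equation at $\theta=0$ is invertible on even functions of $H^2$, because $L$ has no even kernel. By the implicit function theorem, $\theta\mapsto Q_\theta\in H^2$ extends holomorphically to a small disc $|\theta|<2\vartheta$. So does
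$$
\cG_{\nu,\theta}=T_\theta\cG_\nu T_\theta^{-1}=e^\theta P(1+\nu e^{\alpha\theta}D^\alpha)^{-1}(1+e^{\alpha\theta}D^\alpha-2Q_\theta):X_1\to X,
$$
which is also holomorphic in $\nu$ near the positive axis.

The term containing $Q_\theta$ is compact. The rest is a multiplier with an odd symbol of size comparable to $|\xi|$. For $\xi>0$ this symbol is $\zeta(1+\zeta^\alpha)/(1+\nu\zeta^\alpha)$, with $\zeta=e^\theta\xi$. For real $\nu>0$, the arguments of $1+\zeta^\alpha$ and $1+\nu\zeta^\alpha$ lie between $0$ and $\alpha\im\theta$. So the argument of the symbol lies between $(1-\alpha)\im\theta$ and $(1+\alpha)\im\theta$. Outside the corresponding double cone, $\cG_{\nu,\theta}-\sigma$ is Fredholm of index zero.

Take $\theta_0=i\vartheta$. The Fredholm property then holds in the sector $\Sigma=\{|\arg\sigma|<(1-\alpha)\vartheta\}$. A finite-dimensional reduction gives a holomorphic function $\Delta$ near $(\sigma_0,\nu_0)$ that vanishes exactly where $\cG_{\nu,\theta_0}-\sigma$ is not invertible.

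(a) Fix a real $\nu>\nu_*$ and $\sigma\in\Sigma$ with $\im\sigma<0$. The family $\cG_{\nu,\theta}-\sigma$ is Fredholm on the connected set
$$
\{\theta:\ |\theta|<2\vartheta,\ \im\theta>\tfrac12\arg\sigma\}.
$$
It is invertible for real $\theta$, by Lemma \ref{res}. Hence the set of $\theta$ where it is not invertible is discrete. That set is also invariant under small real translations, since $T_s\cG_{\nu,\theta}T_s^{-1}=\cG_{\nu,\theta+s}$. So it is empty, which proves (a).

(b) Let $\mathcal D$ be the space of polynomials times $e^{-x^2}$. Both $\mathcal D$ and $T_{\theta_0}\mathcal D$ are dense in every Sobolev space. For $\varphi,\psi\in\mathcal D$ and $\sigma$ as in (a),
\begin{equation}\label{matrix}
\int\psi\,(\cG_\nu-\sigma)^{-1}\varphi\,dx=e^{-\theta_0}\int T_{\theta_0}\psi\;(\cG_{\nu,\theta_0}-\sigma)^{-1}T_{\theta_0}\varphi\,dx .
\end{equation}
Indeed, this holds with $\theta_0$ replaced by a real $\theta$, and it extends by analyticity. The resolvent on the right is meromorphic in $\Sigma$.

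Now fix $\sigma>0$ and let $B_\tau=\tau(\cG_\nu-\sigma+i\tau)^{-1}$. By Lemma \ref{res}, $B_\tau$ is uniformly bounded on $X$ as $\tau\downarrow0$. If $\sigma$ is not a pole, then \eqref{matrix} and density show that $B_\tau\to0$ weakly. An eigenfunction would satisfy $B_\tau g=-ig$, so there is none. If $\sigma$ is a pole, then by density the right side of \eqref{matrix} has a pole for some $\varphi,\psi$. Then $B_\tau\varphi$ has a nonzero weak limit point $g\in X$, and $\cG_\nu g=\sigma g$.
\end{proof}

Let $Z'$ be the set of points $(\sigma_0,\nu_0)\in Z$ that are limits of points $(\sigma_n,\nu_n)\in Z$ with $\nu_n\ne\nu_0$.

\begin{lema}\label{arc}
If $(\sigma_0,\nu_0)\in Z'$, there is a real analytic function $\sigma(\nu)$ on an open interval around $\nu_0$ such that $\sigma(\nu_0)=\sigma_0$, $(\sigma(\nu),\nu)\in Z$, and $\sigma'(\nu_0)>0$.
\end{lema}

\begin{proof}
We may assume that $\nu_n-\nu_0$ has a fixed sign $\varsigma$. By Lemma \ref{det}(a), $\Delta(\cdot,\nu_0)\not\equiv0$. Apply Puiseux's theorem and pass to a subsequence. We find an integer $m\ge1$ and a convergent series $s(\tau)=\sum s_j\tau^j$ such that
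$$
\Delta(s(\tau),\nu_0+\varsigma\tau^m)\equiv0,\qquad \sigma_n=s(|\nu_n-\nu_0|^{1/m}).
$$
The $\sigma_n$ are real, so all $s_j$ are real. Suppose that $s_j\ne0$ for some $j$ not divisible by $m$, and take the least such $j$. For $\tau=re^{\pm i\pi/m}$, the number $\nu_0+\varsigma\tau^m$ is real and
$$
\im s(\tau)=\pm s_j\sin(\pi j/m)\,r^j+O(r^{j+1}).
$$
One choice of sign contradicts Lemma \ref{det}(a). Hence $s$ is a real power series in $\tau^m$. This defines $\sigma(\nu)$ on both sides of $\nu_0$, and its graph lies in $Z$ by Lemma \ref{det}(b).

By Lemma \ref{comp}, normalized modes $w_n$ for $(\sigma_n,\nu_n)$ converge weakly, along a subsequence, to a mode $w$ for $(\sigma_0,\nu_0)$. The identity $\la LPw_n,Pw\ra=\la Pw_n,LPw\ra$ reads
$$
\int\xi\,(\sigma_na_{\nu_n}-\sigma_0a_{\nu_0})\,\widehat w_n\overline{\widehat w}\,d\xi=0 .
$$
Dividing by $\nu_n-\nu_0$ and passing to the limit, we obtain
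$$
\sigma'(\nu_0)\int\xi\,a_{\nu_0}|\widehat w|^2d\xi=-\sigma_0\int\xi|\xi|^\alpha|\widehat w|^2d\xi .
$$
By \eqref{signs}, $\sigma'(\nu_0)>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{spec}}]
Suppose that $\mathcal N$ accumulates at some $\nu_0\in(\nu_*,\infty)$. By Lemma \ref{comp}, there is a point $(\sigma_0,\nu_0)\in Z'$. The set $Z'$ is closed in $Z$. So, by Lemmas \ref{virial} and \ref{comp}, the nonempty set
$$
K=Z'\cap\{\sigma\ge\sigma_0,\ \nu\ge\nu_0\}
$$
is compact. Choose a point of $K$ with maximal $\nu$. The arc through this point given by Lemma \ref{arc} lies in $Z'$ and is increasing. It therefore contains points of $K$ with larger $\nu$, a contradiction.

Finally, $\mathcal E=\{c\in\mathcal I:1-1/c\in\mathcal N\}$. So $\mathcal E$ has no accumulation point in $\mathcal I$. It is bounded because $|c|\to\infty$ corresponds to the interior point $\nu=1$.
\end{proof}

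\subsection{The linear Liouville property}

\begin{prop}\label{linL}
Let $\nu>\nu_*$, $\nu\notin\mathcal N$, and $\lambda\in L^\infty(\R)$. Let $\eta:\R\to X$ be bounded and weakly continuous, with
$$
\cA_\nu\eta_t=\partial_xL\eta+\lambda(t)\cA_\nu Q',\qquad \la\eta,\cA_\nu Q\ra=\la\eta,\cA_\nu Q'\ra=0 .
$$
If $\sup_t\int_{|x|>A}|\eta(t)|^2\to0$ as $A\to\infty$, then $\eta=0$.
\end{prop}

\begin{proof}
After convolution in time, we may assume that all time derivatives of $\eta$ and $\lambda$ are bounded. Iterating the equation, $\eta$ is then bounded in every $H^k$. By the localization, its range is precompact in $X$.

If $\zeta(t)=\eta(t+t_1)-\eta(t+t_2)$, then $\la L\zeta,\zeta\ra$ is constant in time. By \eqref{coer2},
$$
\sup_t\|\zeta(t)\|_X\le C\|\eta(t_1)-\eta(t_2)\|_X.
$$
So the time translates of $\eta$ are precompact for uniform convergence, that is, $\eta$ is almost periodic. If $\eta\neq0$, it has a nonzero Fourier coefficient \cite{LZ},
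$$
g=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Te^{-i\sigma t}\eta(t)\,dt,\qquad\sigma\in\R .
$$
It satisfies both orthogonality conditions, and $i\sigma\cA_\nu g=\partial_xLg+b\cA_\nu Q'$ for some $b\in\mathbb C$. If $\sigma\ne0$, then $g-(i\sigma)^{-1}bQ'$ is an eigenfunction of $\cG_\nu$, contrary to $\nu\notin\mathcal N$. If $\sigma=0$, then $g\in\operatorname{span}\{\Lambda_\nu,Q'\}$. Since $q(\nu)\neq0$, the orthogonality conditions force $g=0$.
\end{proof}

\section{Admissible solutions and nonlinear stability}

The change $u(x,t)\mapsto-u(-x,t)$ preserves admissibility and turns the negative waves into positive waves moving to the right. We can therefore treat both families at once by studying
\begin{equation}\label{eq}
\cA u_t+\partial_xf(u)=0,\qquad f(u)=\kappa u+u^2,\qquad\kappa=\pm1 .
\end{equation}
From now on $H(u)=\int(\frac\kappa2u^2+\frac13u^3)$ and $c>\kappa_+=\max(\kappa,0)$, and we set
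$$
\nu=1-\frac\kappa c,\qquad\Phi_c(x)=(c-\kappa)Q(\nu^{1/\alpha}x),\qquad \cL_c=c\cA-\kappa-2\Phi_c .
$$
Then $f(\Phi_c)=c\cA\Phi_c$. The curve $c\mapsto\Phi_c$ is smooth by the implicit function theorem, and $\partial_c\Phi_c(x)=\Lambda_\nu(\nu^{1/\alpha}x)$. With $M(c)=F(\Phi_c)$, we get from \eqref{q}
\begin{equation}\label{Mprime}
M'(c)=(c-\kappa)\nu^{-1/\alpha}q(\nu)\|Q\|^2 .
\end{equation}
Lemma \ref{coer} and Proposition \ref{linL} transfer to $\cL_c$, $\cA$ and $\Phi_c$ by scaling.

\subsection{The momentum flux}

Let $p_\tau$ be the convolution kernel of $e^{-\tau D^\alpha}$. In dimension $d$, the kernel at time one is $O(\la x\ra^{-d-\alpha})$ \cite{BG}. Since $-p_1'(x)/(2\pi x)$ is the three-dimensional kernel, we have $p_1+|xp_1'|\le C\la x\ra^{-1-\alpha}$. For $b\in\{\frac12,1\}$, the kernel of $\cA^{-b}$ is
\begin{equation}\label{G}
G_b=\frac1{\Gamma(b)}\int_0^\infty\tau^{b-1}e^{-\tau}p_\tau\,d\tau .
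\end{equation}
By scaling,
\begin{equation}\label{Gb}
g_b(x):=G_b(x)+|xG_b'(x)|\le C\min(|x|^{b\alpha-1},|x|^{-1-\alpha}).
\end{equation}
Thus $g_1\in L^1$ and, since $\alpha>\frac13$, $g_{1/2}\in L^1\cap L^{6/5}$.

Let $\mathcal W$ be the set of smooth real functions $\phi$, bounded with all derivatives, such that $\phi'\to0$ at infinity. For $\phi\in\mathcal W$ consider the commutator
$$
K^b_\phi U(x)=[\partial_x\cA^{-b},\phi]U(x)=\int(\phi(y)-\phi(x))\,G_b'(x-y)\,U(y)\,dy .
$$

\begin{lema}\label{flux}
Let $\phi\in\mathcal W$ and write $U=\cS u$. For $u\in H^2$, the flux $J_\phi(u)=-\la\phi U,\partial_x\cS^{-1}f(u)\ra$ equals
\begin{equation}\label{J}
J_\phi(u)=\frac\kappa2\la K^1_\phi U,U\ra+\la K^{1/2}_\phi U,u^2\ra-\frac13\int\phi'u^3 .
\end{equation}
This formula defines a weakly sequentially continuous functional on $X$, and
\begin{equation}\label{Jb}
|J_\phi(u)|\le C|\phi'|_\infty(\|u\|_X^2+\|u\|_X^3).
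\end{equation}
\end{lema}

\begin{proof}
The first term comes from the skew-symmetry of $\partial_x\cA^{-1}$. The others follow by taking $h=u^2$ in
\begin{equation}\label{parts}
-\la\phi U,\partial_x\cS^{-1}h\ra=\la K_\phi^{1/2}U+\phi u_x,h\ra .
\end{equation}
The kernel of $K_\phi^b$ is bounded by $|\phi'|_\infty g_b(x-y)$. By Young's inequality, $K^1_\phi:L^2\to L^2$ and $K_\phi^{1/2}:L^2\to L^3$ have norm at most $C|\phi'|_\infty$. This gives \eqref{Jb}.

Both operators are compact. Indeed, up to an error of small norm, we may assume that $\phi'$ has compact support and restrict the kernel to $n^{-1}<|x-y|<n$. The kernel is then bounded and compactly supported. If $u_n\rightharpoonup u$ in $X$, then $u_n\to u$ in $L^3_{loc}$ and $u_n^2\rightharpoonup u^2$ in $L^{3/2}$. So each term in \eqref{J} converges.
\end{proof}

\begin{defi}
A {\bf generalized solution} on an interval is a pair $(u,\fm)$ with the following properties. The map $t\mapsto u(t)\in X$ is weakly continuous and solves \eqref{eq} in distributions. Each $\fm_t$ is a finite nonnegative measure. The measure $\fM_t=\frac12|\cS u(t)|^2dx+\fm_t$ satisfies
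\begin{equation}\label{cons}
\frac d{dt}\int\phi\,d\fM_t=J_\phi(u(t))\qquad\text{for all $t$ and all }\phi\in C_c^\infty(\R).
\end{equation}
\end{defi}

By \eqref{Jb} and a cutoff, \eqref{cons} extends to all $\phi\in\mathcal W$. In particular $\fM_t(\R)$ is constant. An admissible solution gives a generalized solution, with $\fm_t$ defined as the difference of the two sides of \eqref{local}. In that case $\fm_0=0$ and $\fM_t(\R)=F(u_0)$.

\begin{lema}\label{limit}
Let $(u_n,\fm^n)$ be generalized solutions on intervals exhausting $\R$, with $\fM^n_t(\R)$ bounded. There are a subsequence and a generalized solution $(u,\fm)$ on $\R$ such that, for every $t$, $u_n(t)\rightharpoonup u(t)$ in $X$ and $\fM^n_t\to\fM_t$ vaguely.
\end{lema}

\begin{proof}
Tested against a function in $C_c^\infty$, both $u_n(t)$ and $\fM_t^n$ are uniformly Lipschitz in $t$. A diagonal argument gives the limits. By lower semicontinuity, $\fm_t:=\fM_t-\frac12|\cS u(t)|^2dx\ge0$. Local compactness gives \eqref{eq}. Lemma \ref{flux} lets us pass to the limit in the time integral of \eqref{cons}.
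\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{exist}}]
Define $G^n$ by \eqref{G} with $b=\frac12$, integrating only over $\tau>1/n$. Then $G^n\in H^\infty$. By dominated convergence,
\begin{equation}\label{Gn}
|G^n-G_{1/2}|+|x(G^n-G_{1/2})'|\to0\quad\text{in }L^1\cap L^{6/5}.
\end{equation}
Consider the problem
$$
\partial_tU_n+\partial_x\big(\kappa\cA^{-1}U_n+G^n*(G^n*U_n)^2\big)=0,\qquad U_n(0)=\cS u_0 .
$$
Its linear part is skew-adjoint and its nonlinearity is locally Lipschitz on $L^2$. It conserves $\|U_n\|$ and $\frac\kappa2\la\cA^{-1}U_n,U_n\ra+\frac13\int(G^n*U_n)^3$, so its solution is global.

Let $u_n=\cS^{-1}U_n$. The computation leading to \eqref{J} applies with $G^n$ in place of $G_{1/2}$ in the cubic terms. By \eqref{Gn} we get, uniformly in time,
$$
\frac d{dt}\frac12\int\phi U_n^2=J_\phi(u_n)+o(1)|\phi'|_\infty,\qquad H(u_n(t))=H(u_0)+o(1).
$$
As in Lemma \ref{limit}, a subsequence converges weakly at each time to a solution $u$ that satisfies \eqref{local}. Take $\phi$ equal to $0$ for $|x|<B$ and to $1$ for $|x|>2B$, with $|\phi'|\le C/B$. By \eqref{Jb}, $U_n(t)$ is tight in $L^2$ for each $t$. So $u_n(t)=G_{1/2}*U_n(t)$ converges strongly in $L^2\cap L^3$, and $H(u(t))=H(u_0)$.

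Now let $u$ be any admissible solution, and let $\tilde u\in C([0,T];H^2)$ be a solution with the same data. Put
$$
e(t)=F(u-\tilde u)+\fm_t(\R)=2F(u_0)-\la u,\cA\tilde u\ra.
$$
The two equations give $\dot e=-\int\tilde u_x(u-\tilde u)^2\le2|\tilde u_x|_\infty e$. Since $e(0)=0$, we conclude that $e=0$.
\end{proof}

\subsection{Modulation and orbital stability}

For a generalized solution define
\begin{align*}
d_c(t)&=\inf_z\big\{F(u(t)-\Phi_c(\cdot-z))+\fm_t(\R)\big\}\\
&=\fM_t(\R)+M(c)-\sup_z\la u(t),\cA\Phi_c(\cdot-z)\ra .
\end{align*}
The second expression shows that $d_c$ is continuous, although $u$ is only weakly continuous.

Suppose that $d_c$ is small on an interval. All near-minimizers $z$ are then close to each other, and the minimized function has positive second derivative around them. So the minimizer $\gamma(t)$ is unique, and it is $C^1$ by the implicit function theorem. We set
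$$
V=\Phi_c(\cdot-\gamma(t)),\quad\ve=u-V,\quad E=\cS\ve,\quad\mu_t=\tfrac12E^2dx+\fm_t .
$$
Then $\mu_t(\R)=d_c(t)$, and
\begin{equation}\label{o}
\la\ve,\cA V_x\ra=0,\qquad\la\ve,\cA V\ra=\fM_t(\R)-M(c)-d_c(t).
\end{equation}
In the moving frame, $\tilde\ve(t)=\ve(t,\cdot+\gamma(t))$ solves
\begin{equation}\label{eps}
\cA\tilde\ve_t=\partial_x\mathcal R,\qquad \mathcal R=\cL_c\tilde\ve-\tilde\ve^2+(\dot\gamma-c)\cA(\Phi_c+\tilde\ve).
\end{equation}
Differentiating the first relation in \eqref{o} gives $\la\mathcal R,\Phi_c''\ra=0$. Hence
\begin{equation}\label{gam}
\dot\gamma-c=\frac{\la\tilde\ve^2-\cL_c\tilde\ve,\Phi_c''\ra}{\la\cA(\Phi_c+\tilde\ve),\Phi_c''\ra},\qquad|\dot\gamma-c|\le C\|\ve\| .
\end{equation}
Finally, let $S_c=cF-H$. For an admissible solution,
\begin{equation}\label{S}
S_c(u_0)-S_c(\Phi_c)=\frac12\la\cL_c\tilde\ve,\tilde\ve\ra-\frac13\int\ve^3+c\,\fm_t(\R).
\end{equation}

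\begin{proof}[{\bf Proof of Theorem \ref{main}(i)}]
The left side of \eqref{S} is $O(\epsilon^2)$. By \eqref{o}, $\la\ve,\cA V\ra=O(\epsilon+d_c)$. So \eqref{coer2} gives $d_c\le C(\epsilon^2+d_c^{3/2})$ as long as $d_c$ is small. Since $d_c$ is continuous and $d_c(0)\le\epsilon^2$, we obtain
\begin{equation}\label{orb}
d_c(t)\le C\epsilon^2\qquad\text{for all }t\ge0 .
\end{equation}
This implies (i).
\end{proof}

\section{Asymptotic stability for the fBBM equation}

Fix $c$ with $\nu>\nu_*$, and a speed $s\in(\kappa_+,c)$. Put $\beta=\frac13\min(s-\kappa_+,c-s)$. We consider generalized solutions for which
$$
\delta=\sup_td_c(t)
$$
is so small that $\dot\gamma\ge s+\beta$. All constants below are uniform when $c$ is replaced by a nearby speed.

\subsection{Monotonicity of the localized momentum}

Fix $0<a<\alpha-\frac13$. Define
$$
\phi_1(x)=C_a\int_{-\infty}^x\la y\ra^{-1-a}dy,\qquad\phi(x)=\phi_1(x/R),\qquad\omega=\sqrt{\phi'},
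$$
where $\phi_1(+\infty)=1$ and $R\ge1$.

\begin{lema}\label{weight}
For $\ve\in X$ and $E=\cS\ve$ we have, with $C$ independent of $R$,
$$
\|\omega^{-1}K_\phi^{1/2}E\|\le C\|\omega E\|,\qquad
J_\phi(\ve)\le\tfrac12\big(\kappa_++CR^{-a}+C\|\ve\|_X\big)\|\omega E\|^2 .
$$
\end{lema}

\begin{proof}
We claim that
\begin{equation}\label{W}
\Big|\frac{\phi(x)-\phi(y)}{(x-y)\,\omega(x)\omega(y)}-1\Big|\le C\Big|\frac{x-y}R\Big|^a .
\end{equation}
By scaling and symmetry we may take $R=1$ and $|x|\le|y|$. For $|x-y|\le1$ the claim holds because $\log\phi_1'$ is Lipschitz. For $1\le|x-y|\le|y|/2$ the quotient is bounded. In the remaining case $|x-y|$ is comparable to $\la y\ra$, and $\omega(x)\omega(y)\ge C^{-1}\la y\ra^{-1-a}$. So the quotient is at most $C\la y\ra^a$, and \eqref{W} follows.

The function $-xG_1'$ is the kernel of the multiplier $b_1\in(0,1]$ from \eqref{speed}. Since $|x|^ag_1\in L^1$, \eqref{W} gives
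$$
\la K^1_\phi E,E\ra=\la b_1(P)(\omega E),\omega E\ra+O(R^{-a})\|\omega E\|^2 .
$$
Since $\la x\ra^ag_{1/2}\in L^1\cap L^{6/5}$, it also gives $|\omega^{-1}K_\phi^{1/2}E|_p\le C\|\omega E\|$ for $p=2,3$.

Next, $\omega(x)\le C\la x-y\ra^{(1+a)/2}\omega(y)$, and $\la x\ra^{(1+a)/2}G_{1/2}\in L^{6/5}$ by the choice of $a$. Hence $|\omega\ve|_3\le C\|\omega E\|$. By H\"older's inequality, both cubic terms in $J_\phi(\ve)$ are bounded by $C|\ve|_3\|\omega E\|^2$.
\end{proof}

We now fix $R$ large and require $\delta$ to be small, so that the last lemma gives $J_\phi(\ve)\le\frac12(s-\beta)\|\omega E\|^2$. From here on, constants may depend on $R$. For $A\ge1$ set
$$
I^+_t(A)=\int\phi(x-\gamma(t)-A)\,d\mu_t,\qquad I^-_t(A)=\int\big(1-\phi(x-\gamma(t)+A)\big)d\mu_t .
$$
These measure the momentum of the perturbation ahead of and behind the wave. Both are nonincreasing in $A$.

\begin{lema}\label{mono}
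Let $z(t)=z_0+st$. Then
\begin{equation}\label{crude}
\frac d{dt}\int\phi(x-z(t))\,d\mu_t\le C\delta^{1/2}\|\ve(t)\| .
\end{equation}
Let $t_1<t_2$ and $B=\gamma(t_2)-\gamma(t_1)-s(t_2-t_1)\ge\beta(t_2-t_1)$. Then
\begin{align}
I^+_{t_2}(A)&\le I^+_{t_1}(A+B)+C\delta A^{-a},\label{right}\\
I^-_{t_1}(A)&\le I^-_{t_2}(A+B)+C\delta A^{-a}.\label{left}
\end{align}
\end{lema}

\begin{proof}
For a fixed $\chi\in\mathcal W$ we have
\begin{equation}\label{mu}
\begin{split}
\frac d{dt}\int\chi\,d\mu_t={}&J_\chi(\ve)+2\la K^{1/2}_\chi E,V\ve\ra-\int(\chi V)_x\ve^2\\
&+(\dot\gamma-c)\la\chi E,\cS V_x\ra .
\end{split}
\end{equation}
To see this, write $\mu_t=\fM_t+(\frac12|\cS V|^2-\cS V\,\cS u)dx$ and differentiate using \eqref{cons} and \eqref{eq}. For given $\gamma$ and $\dot\gamma$, the result is a continuous function of $u(t)\in X$. For smooth $u(t)$ it equals
$$
\big\la\chi E,\ -\partial_x\cS^{-1}(f(\ve)+2V\ve)+(\dot\gamma-c)\cS V_x\big\ra,
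$$
which is the right side of \eqref{mu} by \eqref{parts}. The general case follows by density.

Apply \eqref{mu} with $\chi=\phi(\cdot-z(t))-b$, where $b$ is a constant. The motion of the weight adds the term $-s\int\chi'd\mu_t\le-\frac s2\int\chi'E^2$. By Lemma \ref{weight},
$$
2|\la K^{1/2}_\chi E,V\ve\ra|\le\frac\beta2\int\chi'E^2+C\int\chi'V^2\ve^2 .
$$
Using also \eqref{gam}, we obtain
\begin{equation}\label{basic}
\frac d{dt}\int\chi\,d\mu_t\le C\int(\chi'V+|\chi V_x|)\,\ve^2+C\|\ve\|\,\|E\|\,\|\chi\,\cS V_x\| .
\end{equation}
The choice $b=0$ gives \eqref{crude}.

Next let $r=\gamma-z$ and take $b=b(t)=\phi(r(t))$. This adds $-\dot b\,\mu_t(\R)=O(\delta\la r\ra^{-1-a})$ to \eqref{basic}. Considering separately $|x-\gamma|\le|r|/2$ and $|x-\gamma|>|r|/2$, we see that
$$
|\chi(x)|+\chi'(x)\le C\la r\ra^{-1-a}\la x-\gamma\ra^{1+a}.
$$
By \eqref{decay}, $\la x\ra^{1+a}(\Phi_c+|\Phi_c'|)$ is bounded. We also have $|\cS\Phi_c'(x)|\le C\la x\ra^{-2-\alpha}$. Indeed, $c\,\cS\Phi_c'=(G_{1/2}*f(\Phi_c))'$. Split the kernel smoothly at distance $|x|/4$ from the origin. Let the derivative fall on $f(\Phi_c)$ in the near part and on the kernel in the far part, and use \eqref{decay} and \eqref{Gb}. Altogether,
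$$
\frac d{dt}\int\big(\phi(x-z)-\phi(r)\big)d\mu_t\le C\delta\la r\ra^{-1-a}.
$$
Recall that $\dot r\ge\beta$. For \eqref{right}, choose $z(t_2)=\gamma(t_2)+A$. Then $r\le-A$ and $\phi(r)=O(A^{-a})$ on $[t_1,t_2]$, and we integrate in time. For \eqref{left}, choose $z(t_1)=\gamma(t_1)-A$. Then $r\ge A$ and $1-\phi(r)=O(A^{-a})$, and we integrate again.
\end{proof}

\subsection{Rigidity of localized solutions}

\begin{prop}\label{rigid}
Assume that $\nu>\nu_*$ and $\nu\notin\mathcal N$. There is $\delta_0>0$ with the following property. Let $(u,\fm)$ be a generalized solution on $\R$ with $\sup_td_c(t)\le\delta_0$ and
\begin{equation}\label{tight}
\lim_{A\to\infty}\sup_t\,\fM_t(\{|x-\gamma(t)|>A\})=0 .
\end{equation}
Then $\fm=0$ and $u=\Phi_{c'}(x-c't-x_0)$ for some $x_0$, where $c'$ is the speed near $c$ with $M(c')=\fM_0(\R)$.
\end{prop}

\begin{proof}
Otherwise there are counterexamples $(u_n,\fm^n)$ with $\sup_td_c\to0$. Since $M'(c)>0$, there are speeds $c_n\to c$ with $M(c_n)=\fM^n_0(\R)$. We modulate $u_n$ with the speed $c_n$. This changes $\gamma$ by a bounded amount, so \eqref{tight} still holds. Let $\delta_n=\sup_td_{c_n}(t)\to0$. If $\delta_n=0$, then \eqref{gam} shows that $u_n$ is a solitary wave. So $\delta_n>0$, and after a time translation $\mu^n_0(\R)\ge\delta_n/2$.

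Let $t_1\to-\infty$ in \eqref{right} and $t_2\to+\infty$ in \eqref{left}. By \eqref{tight}, the first terms on the right tend to zero. Hence, uniformly in $n$ and $t$,
\begin{equation}\label{rel}
\mu^n_t(\{|x-\gamma_n(t)|\ge A\})\le C\delta_nA^{-a}.
\end{equation}

Put $\eta_n=\delta_n^{-1/2}\tilde\ve_n$. These functions are bounded in $X$. They are uniformly tight in $L^2$, by \eqref{rel} and $\ve_n=G_{1/2}*E_n$. By \eqref{gam}, $\delta_n^{-1/2}(\dot\gamma_n-c_n)$ is bounded. By \eqref{o} and the choice of $c_n$,
$$
\la\eta_n,\cA\Phi_{c_n}'\ra=0,\qquad\la\eta_n,\cA\Phi_{c_n}\ra=O(\delta_n^{1/2}).
$$
Using \eqref{eps}, we extract a subsequence such that $\eta_n(t)\to\eta(t)$ weakly in $X$ and strongly in $L^2$, for every $t$. After scaling, $\eta$ satisfies the hypotheses of Proposition \ref{linL}. So $\eta=0$.

Take $z(t)=\gamma_n(0)-2A+st$ and $T=4A/\beta$. Then $z(-T)\ge\gamma_n(-T)+2A$. By \eqref{rel},
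\begin{gather*}
\int\phi(x-z(0))\,d\mu_0^n\ge(\tfrac12-CA^{-a})\delta_n,\\
\int\phi(x-z(-T))\,d\mu^n_{-T}\le CA^{-a}\delta_n .
\end{gather*}
Integrating \eqref{crude} and dividing by $\delta_n$, we find
$$
\frac12\le CA^{-a}+C\int_{-T}^0\|\eta_n(t)\|\,dt .
$$
Letting first $n\to\infty$ and then $A\to\infty$ gives a contradiction.
\end{proof}

\subsection{Convergence to a solitary wave}

\begin{proof}[{\bf Proof of Theorem \ref{main}(ii)}]
After the reduction to \eqref{eq} we have $\kappa_+<v<c$. Choose $\kappa_+<s<v'<v$. By \eqref{orb}, $\delta\le C\epsilon^2$. We take $\epsilon_0$ so small that the results above apply and $\dot\gamma\ge v$.

\emph{Step 1: localization.} From \eqref{right} with $t_1=0$ we get
$$
\limsup_{t\to\infty}I_t^+(A)\le CA^{-a}.
$$
Define $\ell=\inf_A\liminf_{t\to\infty}I^-_t(A)\in[0,\delta]$. Letting $t_2\to\infty$ in \eqref{left} gives
\begin{equation}\label{ell}
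I^-_t(A)\le\ell+CA^{-a}\qquad\text{for all }t\ge0 .
\end{equation}
Choose $t_1$ with $I^-_{t_1}(A)\ge\ell-A^{-a}$, and put $z(t)=\gamma(t_1)-A+s(t-t_1)$. For $t>t_1$, \eqref{left} and \eqref{ell} give
$$
\int\big(\phi(x-z(t))-\phi(x-\gamma(t)+A)\big)d\mu_t\le CA^{-a}.
$$
The integrand is nonnegative. For large $t$ it is at least $\frac14$ on $[v't,\gamma(t)-A]$. Therefore
\begin{equation}\label{T}
\limsup_{t\to\infty}\mu_t(\{x\ge v't,\ |x-\gamma(t)|\ge A\})\le CA^{-a}.
\end{equation}
It follows that $\limsup_t|I_t^-(A)-\mu_t((-\infty,v't))|\le CA^{-a}$. By \eqref{ell} and the definition of $\ell$, we get $\mu_t((-\infty,v't))\to\ell$. Since $\cS V\to0$ in $L^2(-\infty,v't)$, this yields
\begin{equation}\label{mass}
\fM_t([v't,\infty))\to F(u_0)-\ell .
\end{equation}
Define $c_+$ near $c$ by $M(c_+)=F(u_0)-\ell$. Then $|c_+-c|\le C\epsilon$.

\emph{Step 2: the limit profile.} Let $t_n\to\infty$. Apply Lemma \ref{limit} to the translates of $(u,\fm)$ by $(t_n,\gamma(t_n))$, and call the limit $(\bar u,\bar\fm)$. We may assume that $\gamma(t_n+t)-\gamma(t_n)\to\bar\gamma(t)$ for every $t$. The translates of $\mu_{t_n+t}$ converge vaguely to
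$$
\tfrac12|\cS(\bar u(t)-\Phi_c(\cdot-\bar\gamma(t)))|^2dx+\bar\fm_t .
$$
This measure has mass at most $\delta$. So the limit satisfies $d_c\le\delta$, and its modulation parameter stays within a bounded distance of $\bar\gamma$. By \eqref{T}, it satisfies \eqref{tight}. By \eqref{T} and \eqref{mass}, $\bar\fM_0(\R)=M(c_+)$.

Proposition \ref{rigid} gives $\bar\fm=0$ and $\bar u(0)=\Phi_{c_+}(\cdot-x_0)$, where $x_0$ is small because $\delta$ is. By \eqref{o}, $\la\Phi_{c_+}(\cdot-x_0),\cA\Phi_c'\ra=0$. This function of $x_0$ is odd and strictly monotone near zero. Hence $x_0=0$.

\emph{Step 3: convergence.} The limit does not depend on the sequence. So $u(t,\cdot+\gamma(t))\rightharpoonup\Phi_{c_+}$ in $X$, and the translates of $\fM_t$ converge vaguely to $\frac12|\cS\Phi_{c_+}|^2dx$. Passing to the limit in \eqref{gam} gives $\dot\gamma\to c_+$.

Let $w=u-\Phi_{c_+}(\cdot-\gamma)$. The two convergences show that $\cS w\to0$ in $L^2(|x-\gamma(t)|<A)$ for each $A$. Together with \eqref{T}, this gives $\cS w\to0$ in $L^2(v't,\infty)$. Write
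$$
w=G_{1/2}*(\mathbf 1_{x\ge v't}\,\cS w)+G_{1/2}*(\mathbf 1_{x<v't}\,\cS w).
$$
The first term tends to zero in $X$. By \eqref{Gb}, the second tends to zero in $H^1(vt,\infty)$, because $(v-v')t\to\infty$. This completes the proof.
\end{proof}

\section{Nonlinear instability for the fBBM equation}

Here $\kappa=1$, $\alpha<\frac12$ and $1<c\le c_*$. We drop the index $c$ and write $\Lambda=\partial_c\Phi_c$. Thus $\cL\Lambda=-\cA\Phi$ and $\la\cL\Lambda,\Lambda\ra=-M'(c)$.

\begin{proof}[{\bf Proof of Theorem \ref{inst}}]
Suppose that an admissible solution stays within a small distance $\epsilon_1$ of the orbit of $\Phi$. Then $\fm_t(\R)=F(u_0)-F(u(t))$ is small, and so is $d(t)$. Thus \eqref{o}--\eqref{S} hold for all $t\geq0$. For every $\psi\in X$,
\begin{equation}\label{avg}
\lim_{T\to\infty}\frac1T\int_0^T\la\mathcal R(t),\psi\ra\,dt=0 .
\end{equation}
This follows from \eqref{eps} when $\psi$ is the derivative of a Schwartz function. Such functions are dense in $X$, and $\mathcal R$ is bounded in $X^*$. We choose data that contradict \eqref{avg}.

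\emph{Case $c<c_*$.} Here $\la\cL\Lambda,\Lambda\ra>0$ by \eqref{Mprime}, while $\la\cL\Phi,\Phi\ra<0$. So there is $\psi\in\operatorname{span}\{\Phi,\Lambda\}$ with $\la\psi,\cA\Phi\ra=0$ and $\la\cL\psi,\psi\ra=-1$. For small $\tau>0$ let $u_0=(1+O(\tau^2))(\Phi+\tau\psi)$, normalized so that $F(u_0)=M(c)$. Then
$$
S(u_0)-S(\Phi)=-\tfrac12\tau^2+O(\tau^3).
$$

Write $\tilde\ve=\lambda\psi+\eta$, with $\lambda(t)=-\la\cL\tilde\ve,\psi\ra$. Then $\la\eta,\cL\psi\ra=\la\eta,\cA\Phi'\ra=0$. Lemma \ref{coer} and \eqref{S} give $\tau^2+\|\ve\|_X^2\le C\lambda^2$. So the continuous function $\lambda$ has a fixed sign and stays away from zero. By \eqref{gam}, $\la\mathcal R,\psi\ra=-\lambda+O(\lambda^2)$. For small $\epsilon_1$ this contradicts \eqref{avg}.

\emph{Case $c=c_*$.} Now $M'(c)=\la\Lambda,\cA\Phi\ra=0$, and $M''(c)>0$ by \eqref{Mprime}. Differentiating $\cL\Lambda=-\cA\Phi$ gives $\cL\partial_c\Lambda=2\Lambda^2-2\cA\Lambda$. Hence
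$$
M''(c)=3\|\Lambda\|_X^2-2\int\Lambda^3 .
$$
Take $u_0=(1-\tau)\Phi$ with small $\tau>0$. Then $S(u_0)<S(\Phi)$ and $\rho:=M(c)-F(u_0)>0$. By \eqref{o}, $\la\tilde\ve,\cA\Phi\ra=-\rho-d$.

Decompose $\tilde\ve=\lambda\Lambda+b\Phi+\eta$ orthogonally in $X$. Then $|b|\le C\min(\rho+d,d^{1/2})$ and
$$
\la\cL\tilde\ve,\tilde\ve\ra=\la\cL\eta,\eta\ra+O(|b|d^{1/2}).
$$
Lemma \ref{coer} with $\psi=\Lambda$ applies to $\eta$. With \eqref{S}, it gives
$$
\|\tilde\ve-\lambda\Lambda\|_X^2+\fm_t(\R)\le Cd^{1/2}(\rho+d).
$$
By \eqref{gam}, $\dot\gamma-c=\lambda+O(\|\tilde\ve-\lambda\Lambda\|_X+d)$. Up to errors $O(d^{1/4}(\rho+d))$, we therefore have $d=\frac12\lambda^2\|\Lambda\|_X^2$ and
$$
\la\mathcal R,\Lambda\ra=\rho+d-\int\tilde\ve^2\Lambda+(\dot\gamma-c)\la\cA\tilde\ve,\Lambda\ra=\rho+\tfrac12M''(c)\lambda^2 .
$$
For small $\epsilon_1$ it follows that $\la\mathcal R,\Lambda\ra\ge\rho/2$ for all $t$. This again contradicts \eqref{avg}.

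In both cases $\epsilon_1$ does not depend on $\tau$, and the theorem follows.
\end{proof}

\end{document}
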